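\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The Toda conjecture and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

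\maketitle

Let
$$
F=\sum_{g=0}^\infty\eps^{2g}F_g
$$
be the \textbf{Gromov-Witten potential} of $\CP^1$, with maps of degree $d$
weighted by $q^d$. It is a function of coordinates $s_k$ and $t_k$, $k\ge0$,
dual to the descendents $\tau_{k,P}$ and $\tau_{k,Q}$ of the unit class $P$
and the point class $Q$. Double brackets denote its partial derivatives.
Eguchi and Yang \cite{EY} (see also \cite{EHY}) predicted that $F$ is
governed by the Toda lattice. We give a short proof of this, based on two
classical formulas for Wronskians of solutions of the heat equation.

We use the formulation and notation of Getzler \cite{Toda}. Put
$\p=\p/\p s_0$, $\p_Q=\p/\p t_0$, $\E=e^{\eps\p}$, and
\begin{gather*}
\nabla=\eps^{-1}(\E^{1/2}-\E^{-1/2}),\qquad [2]=\E^{1/2}+\E^{-1/2},\\
u=\nabla^2F,\qquad v=\nabla\p_QF,\qquad \D=v\nabla+[2]\p_Q .
\end{gather*}

\begin{main}
On the whole large phase space, and for all $k\ge0$,
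\begin{align}
\p_Q^2F&=qe^u, \label{toda}\\
\D\cor{\tau_{k,Q}}&=(k+2)\nabla\cor{\tau_{k+1,Q}}, \label{rQ}\\
\D\cor{\tau_{k,P}}&=(k+1)\nabla\cor{\tau_{k+1,P}}+2\nabla\cor{\tau_{k,Q}}.
\label{rP}
\end{align}
\end{main}

Equations \eqref{toda} and \eqref{rQ} make up the \textbf{Toda conjecture}.
Getzler showed that, given \eqref{rQ}, equation \eqref{rP} is equivalent to
the \textbf{Virasoro conjecture} for $\CP^1$.

Several proofs of the Toda conjecture are known. Getzler \cite{Toda} starts
from the case where $s_k=0$ for $k>1$, due to Okounkov and Pandharipande
\cite{OP1,OP2}. He extends it by means of Givental's proof of the Virasoro
conjecture \cite{Givental} and a computation of Poisson cohomology. Dubrovin
and Zhang \cite{DZ} combine Givental's theorem with their theory of
quasi-triviality and the loop equation. Milanov \cite{Milanov} uses
Givental's formula for $F$ and the Witten-Kontsevich theorem. Okounkov and
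Pandharipande \cite{OP2} treat the equivariant theory. They continue the ELSV
formula to complex arguments by means of operators on the infinite wedge
space, compute the commutators of these operators, and conjugate them to the
flows of the 2-Toda hierarchy. For the relation of this hierarchy to the
original conjecture, see \cite{equivariant,Takasaki}.

The proof below uses none of these results. Apart from the standard
properties of Gromov-Witten invariants, its geometric inputs are the virtual
localization formula \cite{GP} and the ELSV formula \cite{ELSV}. These are
also the starting point of \cite{OP2}, and the idea of combining them is
taken from there. Two observations shorten the rest of the argument.

The first is that an identity for the equivariant potential may be tested on
the insertions which localization attaches to the edges of a graph. For these
insertions, the ELSV formula applies as it stands, and gives a limit of
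Wronskians. In Sections 1 and 2, we obtain in this way \eqref{toda} and the
case $k=0$ of \eqref{rP}. Kazarian and Lando \cite{KL,Kazarian} used the ELSV
formula in a similar spirit for the Gromov-Witten theory of a point.

The second is that these two equations imply all of the others. In Section 3,
we linearize them: one yields the recursions in degree $0$, and the other
carries them to all degrees. This completes the proof of the Main Theorem. We
then derive the Lax equations and, in Section 4, the Virasoro constraints.
Thus both sides of Getzler's equivalence are proved outright. We do not
revisit his construction of Hamiltonians for the flows $\p/\p s_k$, which our
proof does not need.

All functions in this paper are formal power series.

\numberwithin{equation}{section}

\section{Wronskians and the Toda lattice}

This section is purely algebraic: we prove two equations for a sum of skew
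Schur functions. The formulas in the first lemma go back to Darboux and Crum;
see \cite{MS}.

\begin{lemma}\label{Darboux}
Let $f$ be a power series in variables which include $a_+$, $a_-$ and
$\beta$. Write $\p_\pm=\p/\p a_\pm$, and denote $\p_+$ by a prime and
$\p/\p\beta$ by a dot. Suppose that $2\dot f=f''$, and that the determinants
$$
\Delta_N=\det\bigl(\p_+^i\p_-^jf\bigr)_{0\le i,j<N}
$$
are nonzero. Then for $N>0$, with $\rho=\log(\Delta_{N+1}/\Delta_N)$,
$$
\p_+\p_-\log\Delta_N=\frac{\Delta_{N+1}\Delta_{N-1}}{\Delta_N^2},\qquad
2\dot\rho=(\rho')^2+\bigl(\log(\Delta_{N+1}\Delta_N)\bigr)''.
$$
\end{lemma}

\begin{proof}
Deleting one of the last two rows and one of the last two columns of
$\Delta_{N+1}$ gives the minors $\Delta_N$, $\p_+\Delta_N$, $\p_-\Delta_N$
and $\p_+\p_-\Delta_N$. The first formula is Jacobi's identity for these
minors.

The functions $f_j=\p_-^jf$ are killed by $\mathsf H=2\,\p/\p\beta-\p_+^2$.
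Let
$$
A=\p_+^N-(\log\Delta_N)'\,\p_+^{N-1}+\dots
$$
be the operator sending a function $h$ to the Wronskian of
$f_0,\dots,f_{N-1},h$ divided by $\Delta_N$. Then
$[\mathsf H,A]-2(\log\Delta_N)''A$ is an operator in $\p_+$ of order less
than $N$. It kills $f_0,\dots,f_{N-1}$, whose Wronskian is nonzero, so it
vanishes. Apply it to $f_N$. Since $Af_N=e^\rho$, we get
$\mathsf He^\rho=2(\log\Delta_N)''e^\rho$, which is the second formula.
\end{proof}

We regard the skew Schur functions $S_{\mu/\eta}$ and the complete symmetric
functions $h_k$ as polynomials in the power sums $p=(p_1,p_2,\dots)$. For a
partition $\mu$, let $c(\mu)=\sum_{(i,j)\in\mu}(j-i)$, and let $\dim\mu$ be
the dimension of the corresponding representation of the symmetric group.
Suppose that $\mu$ and $\eta$ have at most $N$ rows, and put $k_i=\mu_i+N-i$
and $m_i=\eta_i+N-i$. The formulas of Jacobi-Trudi and Frobenius
\cite[I.5, I.7]{Macdonald} are
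\begin{equation}\label{JT}
S_{\mu/\eta}=\det(h_{k_i-m_j}),\qquad
\frac{\dim\mu}{|\mu|!}=\frac{\prod_{i<j}(k_i-k_j)}{\prod_ik_i!}.
\end{equation}
Adding the boxes of $\mu$ one at a time, we also have
\begin{equation}\label{content}
\sum_i(k_i+\half)=|\mu|+\half N^2,\qquad
\half\sum_i(k_i+\half)^2=c(\mu)+N|\mu|+\tfrac16N^3-\tfrac1{24}N .
\end{equation}

Take a variable $r$, and for each sign, variables $a_\pm$, $\beta_\pm$ and
$p_d^\pm$. Define $W=\log Y$, where
\begin{equation}\label{Y}
Y=\sum_\eta r^{|\eta|}\prod_\pm\biggl(\sum_\mu\frac{\dim\mu}{|\mu|!}\,
e^{|\mu|a_\pm+c(\mu)\beta_\pm}\,S_{\mu/\eta}(p^\pm)\biggr).
\end{equation}
If $r$ has degree $2$ and $p_d^\pm$ has degree $d$, this is a finite sum in
each degree, beginning with $1$. In this section, $\E^n$ denotes the
substitution of $a_\pm+n\beta_\pm$ for $a_\pm$, and $\eps\nabla$ stands for
$\E^{1/2}-\E^{-1/2}$. The next result is a relative of Okounkov's Toda
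equations for Hurwitz numbers \cite{Okounkov}.

\begin{proposition}\label{Schur}
Fix a sign, and denote $\p/\p a_\pm$ by a prime and $\p/\p\beta_\pm$ by a
dot. Then
\begin{align}
\p_+\p_-W&=r\exp\bigl(a_++a_-+\eps^2\nabla^2W\bigr),\label{W1}\\
2\eps\nabla\dot W&=(\eps\nabla W')^2+[2](W''-W').\label{W2}
\end{align}
\end{proposition}

\begin{proof}
By symmetry, we may take the sign to be $+$. The series
$$
f=\sum_{m=0}^\infty r^mf_m^+f_m^-,\qquad
f_m^\pm=\sum_{k=m}^\infty\frac{h_{k-m}(p^\pm)}{k!}\,
e^{(k+\frac12)a_\pm+\frac12(k+\frac12)^2\beta_\pm},
$$
satisfies $2\dot f=f''$. By the Cauchy-Binet formula, $\Delta_N$ is the sum
over $m_1>\dots>m_N\ge0$ of $r^{\sum m_j}$ times the product of the two
Wronskians of $f^\pm_{m_N},\dots,f^\pm_{m_1}$. By the same formula, these
Wronskians equal
$$
\sum_{k_1>\dots>k_N\ge0}\frac{\prod_{i<j}(k_i-k_j)}{\prod_ik_i!}\,
\det\bigl(h_{k_i-m_j}(p^\pm)\bigr)
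\prod_ie^{(k_i+\frac12)a_\pm+\frac12(k_i+\frac12)^2\beta_\pm}.
$$
Thus \eqref{JT} and \eqref{content} give
$$
\Delta_N=r^{N(N-1)/2}\,
\exp\Bigl(\sum_\pm\bigl(\half N^2a_\pm
+(\tfrac16N^3-\tfrac1{24}N)\beta_\pm\bigr)\Bigr)\,\E^NY_N,
$$
where $Y_N$ is the part of \eqref{Y} in which all partitions have at most $N$
rows. In degrees less than $N$, the series $Y_{N-1}$, $Y_N$ and $Y_{N+1}$
agree with $Y$. We work in these degrees.

The first formula of Lemma \ref{Darboux} is now the result of applying $\E^N$
to \eqref{W1}. For the second, put $n=N+\half$. The derivative of $\E^jW$ with
respect to $\beta_+$ is $\E^j(\dot W+jW')$, so
\begin{gather*}
2\dot\rho=n^2+\E^n\bigl(2\eps\nabla\dot W+2n\eps\nabla W'+[2]W'\bigr),\\
\rho'=n+\E^n\eps\nabla W',\qquad
\bigl(\log(\Delta_{N+1}\Delta_N)\bigr)''=\E^n[2]W''.
\end{gather*}
The terms with a factor of $n$ cancel, and what remains is the result of
applying $\E^n$ to \eqref{W2}. Since $\E$ is invertible and $N$ is arbitrary,
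both equations follow.
\end{proof}

\section{The Toda equation}

We now identify $W$ with a restriction of the equivariant potential of
$\CP^1$, and translate Proposition \ref{Schur} into Gromov-Witten theory.

Let $\mathbb C^*$ act on $\CP^1$, with tangent weights $\nu_\pm=\pm\nu$ at the
two fixed points. Let $Q_\pm$ be the equivariant classes of these points, and
lift $Q$ to $\half(Q_++Q_-)$, so that $Q_\pm=Q\pm\half\nu P$. The
\textbf{equivariant potential} $F^\nu$ has coefficients in $\Q[\nu]$, and
equals $F$ at $\nu=0$.

Work over $K=\Q(\nu)$. By restriction to the fixed points, an insertion is a
pair $\gamma=(\gamma^+,\gamma^-)$ of polynomials in the cotangent class
$\psi$. For example, $P=(1,1)$ and $\tau_{k,Q_+}=(\nu_+\psi^k,0)$. Put
$$
\phi_d^\pm(\psi)=\frac{(d/\nu_\pm)^d}{d!}\,\frac1{1-d\psi/\nu_\pm},
\qquad d>0,
$$
and let $\A_\pm$ be the ring generated by these functions over $K[\psi]$. Its
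elements are regular at $0$ and at the points $-\nu_\pm/d$, $d>0$. For
arguments in $\A_\pm$, we may therefore define the \textbf{vertex integrals}
$$
\br{\gamma_1,\dots,\gamma_n}^\pm_g=\int_{\Mbar_{g,n}}
\sum_{i=0}^g(-1)^i\nu_\pm^{g-1-i}\lambda_i\prod_{j=1}^n\gamma_j(\psi_j),
\qquad 2g-2+n>0,
$$
where the $\lambda_i$ are the Chern classes of the Hodge bundle, together with
the unstable values
\begin{equation}\label{unstable}
\br{\phi_d^\pm}_0^\pm=\nu_\pm d^{-2}\phi_d^\pm(0),\qquad
\br{\phi_d^\pm,\gamma}_0^\pm=d^{-1}\phi_d^\pm(0)\,\gamma(-\nu_\pm/d).
\end{equation}
Our two geometric inputs are the following.

\medskip
\noindent\textbf{The localization formula} (Graber and Pandharipande
\cite{GP}; see \cite[Section 1.3]{OP2} for $\CP^1$). \emph{The equivariant
invariant $\sum_g\eps^{2g-2}\br{\gamma_1\dots\gamma_n}_g$ is a sum over
connected graphs, each weighted by the inverse of its number of automorphisms.
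Every vertex has a sign, a genus and a share of the markings $1,\dots,n$; if
there are no edges, the vertex must be stable. Every edge joins vertices of
opposite sign, has a degree $d>0$, and contributes a factor $\eps^2dq^d$. A
vertex of sign $\pm$ and genus $g$ contributes
$\eps^{2g-2}\br{\cdots}_g^\pm$, with an argument $\gamma_i^\pm$ for each of
its markings $i$, and an argument $\phi_d^\pm$ for each incident edge of
degree $d$.}

\medskip
\noindent\textbf{The ELSV formula} (Ekedahl, Lando, Shapiro and Vainshtein
\cite{ELSV}, combined with the character formula for Hurwitz numbers; see
\cite[Section 2.1]{OP2}). \emph{For $\mathbf d=(d_1,\dots,d_n)$, with $n>0$
and $d_i>0$, put $|\mathbf d|=\sum d_i$, $b=2g-2+n+|\mathbf d|$ and
$$
I_g(\mathbf d)=\prod_{i=1}^n\frac{d_i^{d_i}}{d_i!}\int_{\Mbar_{g,n}}
\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_i(1-d_i\psi_i)},
$$
where the integral means $|\mathbf d|^{n-3}$ if $g=0$ and $n\le2$. Then}
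$$
\exp\biggl(\sum_{g,n,\mathbf d}\frac{\beta^b}{n!}\,I_g(\mathbf d)\,
p_{d_1}\cdots p_{d_n}\biggr)
=\sum_\mu\frac{\dim\mu}{|\mu|!}\,e^{c(\mu)\beta}S_\mu(p).
$$

The localization formula makes sense for insertions in $\A=\A_+\oplus\A_-$,
and we use it to extend $F^\nu$ to a formal function on $\A$. The
\textbf{Hurwitz slice} is the family of points
\begin{equation}\label{slice}
\gamma^\pm=\nu_\pm a_\pm+\sum_{d=1}^\infty\eps^{d+1}p_d^\pm\phi_d^\pm .
\end{equation}
On the slice, we set $\beta_\pm=\eps/\nu_\pm$ and $r=q/\eps^2$. Then $\p_\pm$
is insertion of $Q_\pm$, and $\eps\p=\beta_+\p_++\beta_-\p_-$, so the two
meanings of $\E$ agree.

For $M>0$, let $\pi_\pm=\psi^M\prod_{d\le M}(1+d\psi/\nu_\pm)$, and let
$\A_M=\A_+/(\pi_+)\oplus\A_-/(\pi_-)$. Call a formal function on $\A$
\textbf{finite} if each of its homogeneous parts, in each order in $\eps$ and
$q$, is a polynomial on some $\A_M$. A single graph involves only finitely
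many Taylor coefficients of an insertion at $0$, and finitely many of its
values at the points $-\nu_\pm/d$. Hence $F^\nu$ and its partial derivatives
are finite, and so are all formally convergent sums of products of them.

\begin{lemma}\label{dense}
A finite function which vanishes on the Hurwitz slice is zero.
\end{lemma}

\begin{proof}
By partial fractions, the span of $\phi_1^\pm,\dots,\phi_{2M}^\pm$ consists of
all polynomials of degree less than $2M$, divided by
$\prod_{d\le2M}(1-d\psi/\nu_\pm)$. This denominator is prime to $\pi_\pm$,
which has degree $2M$. The span therefore maps onto
$\A_\pm/(\pi_\pm)=K[\psi]/(\pi_\pm)$. The powers of $\eps$ in \eqref{slice}
merely rescale the independent variables $p_d^\pm$.
\end{proof}

In the next lemma, derivatives of $W$ are taken before $\beta_\pm$ and $r$ are
specialized.

\begin{lemma}\label{restrict}
Let $C_\pm=\tfrac16\nu^2a_\pm^3-\tfrac1{24}\eps^2a_\pm$. On the Hurwitz slice,
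\begin{align*}
F^\nu&\equiv\eps^2W+C_++C_-,\\
\nu_\pm^{-1}\cor{\tau_{1,Q_\pm}}&\equiv
\eps^2\bigl(\beta_\pm\dot W+(a_\pm-1)W'\bigr)+C_\pm .
\end{align*}
The first congruence is modulo terms of degree at most $1$ in $(a_+,a_-)$, and
the second is modulo terms of degree $0$.
\end{lemma}

\begin{proof}
Counting dimensions gives
$\br{\phi_{d_1}^\pm,\dots,\phi_{d_n}^\pm}_g^\pm=\nu_\pm^{-b}I_g(\mathbf d)$.
By the string equation, inserting $k$ copies of the constant $\nu_\pm$
multiplies this by $|\mathbf d|^k$. By the dilaton equation, inserting $\psi$
as well multiplies it further by $2g-2+n+k=b+k-|\mathbf d|$. The values
\eqref{unstable} obey the same rules.

Let $H^\pm$ be the generating function on the slice of the vertices of sign
$\pm$ with at least one argument $\phi_d^\pm$, unstable vertices included. By
the ELSV formula,
$$
e^{H^\pm}=\sum_\mu\frac{\dim\mu}{|\mu|!}\,
e^{|\mu|a_\pm+c(\mu)\beta_\pm}S_\mu(p^\pm).
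$$
Since $\phi_d^\pm$ is inserted by $\eps^{-d-1}\p/\p p_d^\pm$, the sum over all
connected graphs built from these vertices is the logarithm of
$$
\exp\biggl(\sum_{d=1}^\infty d\,r^d\frac{\p^2}{\p p_d^+\p p_d^-}\biggr)
e^{H^++H^-}.
$$
Let $\perp$ denote the adjoint of multiplication by a symmetric function, so
that $p_d^\perp=d\,\p/\p p_d$ and $S_\eta^\perp S_\mu=S_{\mu/\eta}$. By
Cauchy's identity \cite[I.4, I.5]{Macdonald}, the operator above is
$\sum_\eta r^{|\eta|}S_\eta^\perp\otimes S_\eta^\perp$. The sum over connected
graphs is therefore $W$.

An additional marking $\psi$ at a vertex of sign $\pm$ acts on $H^\pm$ by the
derivation $\beta_\pm\,\p/\p\beta_\pm+(a_\pm-1)\p_\pm$. This derivation kills
$H^\mp$ and commutes with the edge operator, so the marking acts on $W$ in the
same way.

Two corrections remain, both from graphs without edges. We must remove the
unstable ones. Each has at most two markings, one of which is some
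$\phi_d^\pm$, so it contributes only terms which the congruences ignore. We
must also add the vertices with no argument $\phi_d^\pm$. For reasons of
dimension, the only nonzero ones are the following, with the sign omitted:
$$
\br{\nu,\nu,\nu}_0=\br{\nu,\nu,\nu,\psi}_0=\nu^2,\qquad
\br{\nu}_1=\br{\nu,\psi}_1=-\tfrac1{24},\qquad
\br{\psi}_1=\tfrac1{24}.
$$
These give $C_\pm$, and a constant in the second congruence.
\end{proof}

The first equation below is the equivariant Toda equation of \cite{OP2}. At
$q=0$, the second is a form of the intermediate long wave equation, which
Buryak \cite{Buryak} found for Hodge integrals.

\begin{theorem}\label{equiv}
Let $v_\pm=\nabla\p_\pm F^\nu$. Then $\p_+\p_-F^\nu=q\exp(\nabla^2F^\nu)$, and
\begin{equation}\label{heat}
\nabla\cor{\tau_{1,Q_\pm}}=\half v_\pm^2-\nu_\pm v_\pm+\half[2]\p_\pm^2F^\nu .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{dense}, we may work on the Hurwitz slice. The terms ignored in
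Lemma \ref{restrict} are killed by the operators applied to them here. Since
$\nabla^2C_\pm=a_\pm$, the first equation is \eqref{W1}.

For the second, we drop the sign from $a_\pm$, $\nu_\pm$ and $C_\pm$. We have
$\nabla C=\half\nu a^2$ and $\nabla(aW')=a\nabla W'+\half\nu^{-1}[2]W'$. Hence,
by Lemma \ref{restrict} and then \eqref{W2},
\begin{align*}
\nabla\cor{\tau_{1,Q_\pm}}
&=\eps^3\nabla\dot W+\half\eps^2[2]W'+\nu(a-1)\eps^2\nabla W'+\half\nu^2a^2\\
&=\half(\eps^2\nabla W')^2+\half\eps^2[2]W''+\nu(a-1)\eps^2\nabla W'
+\half\nu^2a^2 .
\end{align*}
This is \eqref{heat}, because $v_\pm=\eps^2\nabla W'+\nu a$ and
$\p_\pm^2F^\nu=\eps^2W''+\nu^2a$.
\end{proof}

\begin{corollary}\label{first}
The potential $F$ satisfies the Toda equation \eqref{toda}, and
\begin{equation}\label{P1}
\nabla\cor{\tau_{1,P}}=v\,\nabla\p F+[2]\p\p_QF-2v .
\end{equation}
\end{corollary}

\begin{proof}
We have $\p_\pm=\p_Q\pm\half\nu\p$. To obtain \eqref{toda}, set $\nu=0$ in the
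first equation of Theorem \ref{equiv}. To obtain \eqref{P1}, take the
difference of the two equations \eqref{heat}, divide by $\nu$, and set
$\nu=0$.
\end{proof}

\section{The Toda recursions}

We return to the ordinary potential, and deduce the Main Theorem from
Corollary \ref{first}. We must prove the vanishing of
\begin{align*}
y_k&=\D\cor{\tau_{k,Q}}-(k+2)\nabla\cor{\tau_{k+1,Q}},\\
x_k&=\D\cor{\tau_{k,P}}-(k+1)\nabla\cor{\tau_{k+1,P}}-2\nabla\cor{\tau_{k,Q}}.
\end{align*}
In degree $0$, this is a statement about integrals of $\lambda_g$ and
$\lambda_{g-1}$ (cf.\ \cite{GetzlerP,FP}). We prove it by linearizing
\eqref{P1}.

\begin{lemma}\label{zero}
The series $x_k$ and $y_k$ are divisible by $q$.
\end{lemma}

\begin{proof}
Set $q=0$. All evaluation maps coincide in degree $0$, so invariants with two
descendents of $Q$ vanish, and $\p_Q\cor{\tau_{k,P}}=\p\cor{\tau_{k,Q}}$. Put
$$
f_k=\nabla\cor{\tau_{k,Q}},\qquad g_k=\nabla\cor{\tau_{k,P}},\qquad
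X=\frac{\p}{\p s_1}-v\p,
$$
so that $f_0=v$. Let $\T=[2]\p/\nabla-2$; this is a power series in
$\eps^2\p^2$ without constant term. Let $\B$ be the sum of $\T$ and
multiplication by $\nabla\p F$. The right-hand side of \eqref{P1} is $\B v$,
and differentiating \eqref{P1} with respect to $t_k$ and $s_k$ gives
\begin{equation}\label{X}
Xf_k=0,\qquad Xg_k=\B\p f_k .
\end{equation}

Let $\ell$ be the line on which $\eps$ and all coordinates except $s_0$
vanish. We claim that if $h$ is a polynomial over $\Q$ in the series $f_k$,
$g_k$ and $\T f_k$, with $Xh=0$ and $h|_\ell=0$, then $h=0$. Give degree $1$
to $\eps$ and to each coordinate. The dilaton equation says that $\p/\p s_1$
acts as the Euler operator of this grading on the second derivatives of $F$,
and on their images under powers of $\eps\p$. It therefore acts in this way on
$h$. Now $v$ equals $s_0$ plus terms of higher degree. If $h$ had a lowest
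nonzero homogeneous part $h_n$, of degree $n$, the equation $Xh=0$ would give
$nh_n=s_0\p h_n$. Then $h_n$ would be a multiple of $s_0^n$, contrary to
$h|_\ell=0$. This proves the claim.

On $\ell$, we have $f_k=s_0^{k+1}/(k+1)!$, since
$\int_{\Mbar_{0,k+3}}\psi_1^k=1$, and $g_k=\T f_k=0$. As $X$ is a derivation,
the claim shows that
$$
f_k=\frac{v^{k+1}}{(k+1)!}.
$$
Hence $y_k=vf_k-(k+2)f_{k+1}=0$. Next, $x_k=vg_k+\T f_k-(k+1)g_{k+1}$ vanishes
on $\ell$, and by \eqref{X},
\begin{align*}
Xx_k&=v\B\p f_k+\T(v\p f_k)-v\T\p f_k-(k+1)\B\p f_{k+1}\\
&=\B\bigl(v\p f_k-(k+1)\p f_{k+1}\bigr)=0 .
\end{align*}
By the claim, $x_k=0$.
\end{proof}

Put $w=qe^u$. The Toda equation gives
\begin{equation}\label{flow}
\p_Qv=\nabla w,\qquad \p_Qw=w\nabla v,
\end{equation}
and shows that each first derivative $\varphi$ of $F$ satisfies
$\p_Q^2\varphi=w\nabla^2\varphi$. The next lemma is the familiar fact that
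$\D$ defines a recursion operator for the Toda lattice (cf.\
\cite{Kupershmidt,Toda}).

\begin{lemma}\label{recursion}
If $\p_Q^2\varphi=w\nabla^2\varphi$, then $\nabla\varphi$ and $\D\varphi$ are
both solutions of
\begin{equation}\label{linear}
\p_Q^2h=\nabla(w\nabla h).
\end{equation}
\end{lemma}

\begin{proof}
This is clear for $h=\nabla\varphi$. With this $h$, equations \eqref{flow}
give
$$
\p_Q^2\D\varphi=\Bigl(h\nabla(w\nabla v)+v\nabla(w\nabla h)
+[2](w\,\nabla v\,\nabla h)\Bigr)
+\Bigl(2(\nabla w)\,\p_Qh+[2](w\nabla\p_Qh)\Bigr).
$$
We have $\eps^2\nabla(w\nabla f)=\sum_\pm(\E^{\pm1/2}w)(\E^{\pm1}f-f)$ for any
$f$. Taking $f=vh$ shows that the first bracket is $\nabla(w\nabla(vh))$. The
second is
$\eps^{-1}\sum_\pm\pm(\E^{\pm1/2}w)(\E^{\pm1}+1)\p_Qh=\nabla(w[2]\p_Qh)$. Their
sum is $\nabla(w\nabla\D\varphi)$.
\end{proof}

The \textbf{divisor equation} reads $\V F=\half s_0^2-\tfrac1{24}\eps^2$, where
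$$
\V=\p_Q-q\frac{\p}{\p q}-\mathsf N,\qquad
\mathsf N=\sum_{k=0}^\infty s_{k+1}\frac{\p}{\p t_k}.
$$
The following observation is the one by which Pandharipande \cite{P}
reconstructs $F$ from its degree $0$ part.

\begin{lemma}\label{divisor}
Let $h$ be a nonzero series, divisible by $q$, with $\V h=0$. Then $\p_Q^2h$
has the same order in $q$ as $h$.
\end{lemma}

\begin{proof}
If $q^dh_d$ is the lowest term of $h$, then $\p_Q^2h_d=(d+\mathsf N)^2h_d$. The
operator $d+\mathsf N$ is injective, since $d>0$ and $\mathsf N$ raises the
degree in the variables $s_k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Equation \eqref{toda} is part of Corollary \ref{first}. The series $x_k$ and
$y_k$ are divisible by $q$, by Lemma \ref{zero}, and solve \eqref{linear}, by
Lemma \ref{recursion}. The right-hand side of \eqref{linear} has higher order
in $q$ than $h$. By Lemma \ref{divisor}, it thus suffices to show that $\V$
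kills $x_k$ and $y_k$.

The vector field $\V$ commutes with $\p$ and with each $\p/\p t_k$. By the
divisor equation, it kills $v$, $w$ and $\cor{\tau_{k,Q}}$. Hence $\V y_k=0$,
and so $y_k=0$. Moreover, $\V\cor{\tau_{0,P}}=s_0$ and
$\V\cor{\tau_{k+1,P}}=\cor{\tau_{k,Q}}$. Hence $\V x_0=\D s_0-v=0$ and
$\V x_{k+1}=y_k=0$, and so $x_k=0$.
\end{proof}

We close this section with the Lax form of the conjecture. Multiply difference
operators by the rule
$a\Lambda^i\cdot b\Lambda^j=(\E^{-j/2}a)(\E^{i/2}b)\Lambda^{i+j}$. The
\textbf{Lax operator} is $L=\Lambda+v+w\Lambda^{-1}$. Write
$L^k=\sum_jL_{k,j}\Lambda^j=L^k_++L^k_-$, where $L^k_+$ collects the terms with
$j\ge0$. For $k>0$, put $\delta_k=k!\,\p/\p t_{k-1}$ and $J_k=\delta_kF$, so
that \eqref{rQ} becomes $\D J_k=\nabla J_{k+1}$.

\begin{corollary}
For $k>0$, we have $\nabla J_k=L_{k,0}$, $\p_QJ_k=L_{k,-1}$ and
$\eps\delta_kL=[L^k_+,L]$.
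\end{corollary}

\begin{proof}
By \eqref{flow}, $\eps\p_QL^k=[\Lambda+v,L^k]=-[w\Lambda^{-1},L^k]$. The
coefficients of $\Lambda^{\pm1}$ give
$$
\p_QL_{k,-1}=\p_Q(wL_{k,1})=w\nabla L_{k,0}.
$$
Suppose that $\nabla J_k=L_{k,0}$, as is true for $k=1$. Then the three series
$\p_QJ_k$, $L_{k,-1}$ and $wL_{k,1}$ have the same image under $\p_Q$. They are
divisible by $q$ and killed by $\V$, so they are equal by Lemma \ref{divisor}.
It follows that
$$
L_{k+1,0}=\E^{1/2}L_{k,-1}+vL_{k,0}+\E^{-1/2}(wL_{k,1})=\D J_k=\nabla J_{k+1},
$$
which completes the induction. Finally, $[L^k_+,L]=-[L^k_-,L]$ involves only
$\Lambda^0$ and $\Lambda^{-1}$. Their coefficients are
$\eps\nabla L_{k,-1}=\eps\delta_kv$ and $\eps w\nabla L_{k,0}=\eps\delta_kw$.
\end{proof}

\section{The Virasoro constraints}

As an application, we deduce Givental's theorem for $\CP^1$ from the Main
Theorem. The argument is a condensed version of Getzler's
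\cite[Section 5]{Toda}.

Adjoin a symbol $\tau_{-1,Q}$, and set $\cor{\tau_{-1,Q}}=J_0=s_0$ and
$\delta_0=0$. Define a linear map $R$ by
$$
R\tau_{k,Q}=(k+2)\tau_{k+1,Q},\qquad
R\tau_{k,P}=(k+1)\tau_{k+1,P}+2\tau_{k,Q}.
$$
The recursions \eqref{rQ} and \eqref{rP} then read
$\D\cor{\gamma}=\nabla\cor{R\gamma}$, and this also holds for
$\gamma=\tau_{-1,Q}$. Let $\tilde s_1=s_1-1$, and $\tilde s_m=s_m$ otherwise.
For $k\ge-1$, put
$$
z_k=\sum_{m\ge0}t_m\cor{R^{k+1}\tau_{m-1,Q}}
+\sum_{m\ge1}\tilde s_m\cor{R^{k+1}\tau_{m-1,P}}
+\sum_{\substack{i+j=k\\i,j\ge0}}\bigl(\eps^2\delta_iJ_j+J_iJ_j\bigr).
$$
Expanding the powers of $R$ gives the usual constraints
$z_k=\eps^2Z^{-1}\mathsf L_kZ$, where $Z=\exp(\eps^{-2}F)$ and the
$\mathsf L_k$ are the Virasoro operators of $\CP^1$ \cite{EHY,DZ}. In
particular, $z_{-1}=0$ is the string equation. Together with the relation
$[\mathsf L_{-1},\mathsf L_k]=-(k+1)\mathsf L_{k-1}$, it implies that for
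$k\ge0$,
\begin{equation}\label{string}
\CL_{-1}z_k=-(k+1)z_{k-1},\qquad
\CL_{-1}=\sum_{m=0}^\infty\Bigl(s_{m+1}\frac{\p}{\p s_m}
+t_{m+1}\frac{\p}{\p t_m}\Bigr)-\p .
\end{equation}

\begin{theorem}
The constraints $z_k$ vanish for all $k\ge-1$.
\end{theorem}

\begin{proof}
We first show that $\D z_k=\nabla z_{k+1}$. The operator $\D$ sends the first
two sums in $z_k$ to $\nabla$ of the first two sums in $z_{k+1}$, plus a term
$[2]J_{k+1}$ which comes from differentiating $t_0$. For the last sum, we use
\begin{align*}
\D(fh)&=\half([2]f)\,\D h+\half([2]h)\,\D f
+\half\eps^2\p_Q(\nabla f\,\nabla h),\\
\D\delta_iJ_j&=\nabla\delta_iJ_{j+1}-(\p_Q\nabla J_i)\,\nabla J_j .
\end{align*}
On summing over $i+j=k$, the terms containing $\p_Q\nabla J_i$ cancel, and
\begin{align*}
\D\sum_{i+j=k}\bigl(\eps^2\delta_iJ_j+J_iJ_j\bigr)
&=\sum_{i+j=k}\bigl(\eps^2\nabla\delta_iJ_{j+1}+([2]J_i)\nabla J_{j+1}\bigr)\\
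&=\nabla\sum_{i+j=k+1}\bigl(\eps^2\delta_iJ_j+J_iJ_j\bigr)-[2]J_{k+1}.
\end{align*}
This proves the identity.

Now suppose that $z_{k-1}=0$. Then $\nabla z_k=0$, and hence $\p z_k=0$. By
\eqref{string}, $z_k$ is killed by $\CL_{-1}+\p$. This operator kills only
constants. Indeed, it respects the gradings by degree and by sum of indices, so
it suffices to consider a polynomial. If $m$ is the largest index occurring,
the coefficients of $s_{m+1}$ and $t_{m+1}$ in the image cannot both vanish.

Thus $z_k$ is constant, and $\nabla z_{k+1}=\D z_k=0$. Evaluating
\eqref{string} for $k+1$ at the origin gives $(k+2)z_k=\p z_{k+1}(0)=0$.
\end{proof}

\end{document}
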